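# Offline Capacity and the Online Rate Gap in Streaming Codes for Variable-Size Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streaming codes protect live communication against bursts of packet losses under strict decoding deadlines. When message sizes vary, an "offline" code knows all sizes in advance, while an "online" code learns them as the messages arrive. Rudow and Rashmi proved that online codes attain the optimal offline rate in exactly two parameter regimes. They left open the optimal offline rate, and the size of the gap, in the remaining regimes. This paper determines, for all parameters, exactly which sequences of message and packet sizes admit a code, and hence the offline capacity. It then gives a binary online code for all parameters. The code is optimal in both known regimes and, apart from rounding, always attains at least 3/4 of the offline capacity. Its overhead is within a factor of five of the best possible for every choice of parameters, and is asymptotically the best possible as the ratio of the two decoding delays tends to one.

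## I. Introduction

Interactive applications such as video calls often have no time to retransmit a lost packet, so they rely on erasure codes with short decoding delays. Martinian and Sundberg [1] formalized this setting. One message arrives in each time slot, and it must be recovered within $\tau$ slots even if $b$ consecutive packets are lost. For messages of a fixed size, the optimal rate is $\tau/(\tau+b)$ [1], [2].

Compressed video frames vary in size. Rudow and Rashmi [3] extended the model to such messages and added a second deadline $\tau_L$, which applies when nothing is lost. The sender can save redundancy by spreading a message over $\tau_L+1$ packets, but the best way to do so depends on messages that have not yet arrived.

In [4], the same authors showed that online codes match offline codes when $\tau_L=0$ ("Regime 1") and when $\tau_L=\tau-b$ with $b\mid\tau$ ("Regime 2"), and in no other case. For the other parameters, they asked for optimal offline codes and for optimal or approximately optimal online codes. They later treated $\tau_L=1$, assuming in the online case that samples of the future sizes are available [5].

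**Main contributions.** We first solve the offline problem for all $(\tau,b,\tau_L)$. A code with prescribed message and packet sizes exists over some field if and only if an explicit system of linear inequalities is feasible (Theorem 2). The converse covers nonlinear and non-systematic codes. The construction works over every field, including $\mathbb F_2$.

We then measure the cost of being online. Put
$$
A=\left\lfloor\frac{\tau_L}{b}\right\rfloor+1,\qquad
\Delta=\frac{\tau-Ab}{A(\tau+b)},\qquad
\Gamma=\min\left\{\Delta,\ \frac1{2A},\ \frac13\right\}.
$$
Let $\rho$ be the smallest worst-case ratio of the optimal offline rate to the rate of an online code, as defined in Section II-B. Theorems 3 and 4 show that
$$
\Gamma/5\ \le\ \rho-1\ \le\ \Gamma\qquad\text{whenever }\tau_L\ge1,
$$
and that $\rho-1=(1-o(1))\Delta$ as $\tau_L/\tau\to1$. Since $\Gamma=0$ exactly in Regime 2, this is a quantitative form of the separation in [4]. One binary code gives the upper bound and is also optimal in Regime 1. We do not determine the exact value of $\rho$ outside the two regimes.

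Section II gives the model and earlier results. Section III treats offline codes. Section IV presents the online code, and Section V proves the lower bound on $\rho$. Section VI concludes.

## II. Background, System Model, and Related Work

### A. Background

The bound $\tau/(\tau+b)$ remains valid for variable-size messages, and [3] gives further upper and lower bounds for any given size sequence. The optimal code of [4] for Regime 1 builds on the layered codes of [6]. It postpones parity symbols greedily and uses a field of size at least $2\tau m$, where $m$ is the maximum message size. In Regime 2 it suffices to encode each message separately [4].

The closest earlier result to our offline theorem is that of [5] for $\tau_L=1$. There, an integer program chooses how to split each message between two packets, and a Cauchy matrix supplies the parity symbols. Our inequalities (1) extend the counting bound of [5, Lemma 2]. Attaining them requires a different construction. When $\tau_L\ge2$, an optimal code may have to send part of a message in an earlier slot than part of an older message (Remark 1), which cannot happen when $\tau_L\le1$.

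### B. System model

We use the model of [4]. The parameters satisfy $1\le b\le\tau$ and $0\le\tau_L\le\tau-b$. All intervals are intervals of integers.

In slot $i\in[0,t]$, the sender obtains a message $S[i]\in\mathbb F_q^{k_i}$ and transmits a packet $X[i]\in\mathbb F_q^{n_i}$. Message symbols are independent and uniform. The packet $X[i]$ is a function of $S[0:i]=(S[0],\ldots,S[i])$. We have $t\ge\tau$, the last $\tau$ messages are empty, and all messages and packets outside $[0,t]$ are empty.

The channel erases bursts of at most $b$ packets, separated by at least $\tau$ received packets. In particular, $\tau+1$ consecutive slots meet at most one burst. A code must meet two constraints for every $c$.

- *Lossless-delay:* $S[c]$ is determined by $S[0:c-1]$ and $X[c:c+\tau_L]$.
- *Worst-case-delay:* under every permitted loss pattern, $S[c]$ is determined by $S[0:c-1]$ and the received packets among $X[c:c+\tau]$.

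An offline code may depend on the whole size sequence $k=(k_0,\ldots,k_t)$. In an online code, $n_i$ and the encoding map of slot $i$ depend only on $k_0,\ldots,k_i$. As in [4], a header that is not counted in the rate ensures that a receiver of $X[i]$ knows $k_0,\ldots,k_i$. We place no upper limit on message sizes.

The rate is $K/N$, where $K=\sum_i k_i$ and $N=\sum_i n_i$. Let $N^*(k)$ be the least $N$ over all offline codes and all finite fields, so that the offline capacity is $K/N^*(k)$.

Call $k$ *padded* if $A$ divides every $k_i$. This is no restriction when $\tau_L<b$, and in Regime 2 it is the convention of [4]. We define
$$
\rho=\inf_{\text{online codes}}\ \sup_{\text{padded }k\ne0}\ \frac{N(k)}{N^*(k)},
$$
where the supremum includes all lengths $t$. Throughout, we write
$$
B=Ab,\qquad \delta=\tau-B,\qquad k[a:c]=k_a+\cdots+k_c .
$$
Note that $B-b\le\tau_L<B\le\tau$.

### C. Other related works

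For fixed-size messages, optimal codes over every field follow from [2] and the work of Hollmann and Tolhuizen [7]. Channels with both burst and isolated losses are studied in [6], [8], and variable-size messages under partial bursts in [9].

Our placement rule treats a parity symbol as a machine available for $\tau$ slots and a message symbol as a job of length $b$. This resembles scheduling with calibrations [10]. The even spreading in Section IV comes from [3], [4] and is analogous to the average-rate rule of [11]. The proofs below use no results from these works.

## III. Offline Code Constructions with Optimal Rate

A *plan* for $k$ consists of nonnegative real numbers $f_{i,l}$ and $p_l$, for $i,l\in[0,t]$, which are taken to be zero for other indices. Informally, $f_{i,l}$ is the amount of $S[i]$ sent in slot $l$, and $p_l$ is the amount of parity sent in slot $l$. Write
$$
F_c(l)=\sum_{i\le c}\sum_{j\le l}f_{i,j},\qquad M(l)=F_t(l),\qquad P(l)=\sum_{j\le l}p_j .
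$$
We require that $f_{i,l}=0$ unless $i\le l\le i+\tau_L$, that $\sum_l f_{i,l}=k_i$, and that
$$
F_c(e)-F_c(e-b)\ \le\ P(c+\tau)-P(e)\qquad\text{for }0\le c\le e<c+\tau. \tag{1}
$$
Thus the part of $S[0:c]$ lost in a burst ending at $e$ is at most the parity received between the burst and the deadline of $S[c]$. It suffices to check (1) for $c\le t-\tau$, because later messages are empty. The *cost* of the plan is $P(t)$.

Taking $c=e$ gives, for all $e\ge0$,
$$
M(e)-M(e-b)\le P(e+\tau)-P(e)\le P(t). \tag{2}
$$
Summing the first inequality over $e$ gives
$$
bK\le\tau P(t). \tag{3}
$$

We now turn plans into codes.

**Encoding (high level description).** Message symbols are handled one at a time, in order of arrival. Each is sent uncoded in the earliest slot at which every burst containing it still has spare parity. The symbol is then given one linear combination of parity symbols as its check. Symbols handled later are encoded so that they vanish from this check whenever they could be lost in the same burst.

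**Decoding (high level description).** Symbols are decoded in the same order. The check of a lost symbol involves only that symbol, symbols already decoded, and symbols that were received.

**Code construction (toy example).** Let $(\tau,b,\tau_L)=(5,1,2)$. Let $S[0]=(u_1,u_2,u_3)$, $S[1]=(v_1,v_2)$ and $S[3]=(z_1,\ldots,z_5)$, with all other messages empty. For $p_5=p_6=1$ the placement is as follows.

| Slot | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| Packet | $u_1$ | $u_2,v_1$ | $u_3,v_2$ | $z_1,z_2$ | $z_3,z_4$ | $z_5,\Pi_1$ | $\Pi_2$ |

One valid choice of parity is $\Pi_1=u_1+u_2+u_3+z_1+z_3$ and $\Pi_2=v_1+v_2+z_2+z_4+z_5$. Each sum contains at most one symbol from any packet and arrives by the deadlines of its symbols. The rate is $5/6=\tau/(\tau+b)$.

**Code construction (detailed description).** The inputs are a field $\mathbb F_q$, integers $p_l\ge0$, and limits $m_l\in\{0,1,\ldots\}\cup\{\infty\}$ on the number of message symbols in each slot.

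Let $\Pi\in\mathbb F_q^{P(t)}$ list all parity symbols in the order in which they are sent. Let $D_e$ be the subspace of vectors supported on the first $P(e)$ coordinates.

Stage $c$, for $c=0,\ldots,t-\tau$, handles the symbols of $S[c]$ in turn. Each symbol $x$ receives a slot $\ell(x)$, an interval $J(x)$, a vector $h_x\in\mathbb F_q^{P(t)}$, and a linear functional $\varphi_x$ on that space. At any moment of stage $c$, define for $e\in[c,c+\tau]$
$$
\begin{aligned}
w(e)&=P(c+\tau)-P(e)-\#\{\text{handled }x: e\in J(x)\},\\
V_e&=\{v\in D_{c+\tau}:\ \varphi_x(v)=0\text{ for all handled }x\text{ with }e\in J(x)\}.
\end{aligned}
$$

*Placing $x$.* A slot $l\in[c,c+\tau_L]$ is *admissible* if it holds fewer than $m_l$ message symbols and $w>0$ throughout $[l,l+b-1]$. If no slot is admissible, the construction fails. Otherwise:

1. Let $\ell(x)$ be the earliest admissible slot, and let $\beta(x)=\ell(x)+b-1$.
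2. Let $\alpha(x)\ge c$ be the least index such that $w>0$ throughout $[\alpha(x),\beta(x)]$.
3. Set $J(x)=[\alpha(x),\beta(x)]$.

*Choosing coefficients for $x$.* Before $x$ is counted as handled, the spaces $V_e$ form an increasing chain ending at $D_{c+\tau}$ (Lemma 2). Take an ordered basis of $D_{c+\tau}$ in which each $V_e$ is spanned by an initial segment. Subtract multiples of earlier basis vectors from later ones until their last nonzero positions are distinct. Every $V_e$ and every $D_e$, for $e\in[c,c+\tau]$, is now spanned by a subset of the basis.

Let $\varphi_x$ be $0$ on the basis vectors in $D_{\beta(x)}$ and $1$ on all other basis vectors. Let it ignore all coordinates after the first $P(c+\tau)$. Take a basis vector in $V_{\ell(x)}\setminus D_{\beta(x)}$, set its first $P(\ell(x))$ coordinates to zero, and call the result $h_x$.

*Defining $X[l]$.* Put $\Pi=\sum_x x\,h_x$. The packet $X[l]$ consists of the message symbols with $\ell(x)=l$, followed by coordinates $P(l-1)+1,\ldots,P(l)$ of $\Pi$.

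The next two lemmas are proved in Appendices A and B.

**Lemma 1.** *If $p$ belongs to a plan $(f,p)$ with $\sum_i f_{i,l}\le m_l$ for all $l$, then the placement never fails.*

**Lemma 2.** *If the placement never fails, then the coefficients are well defined. For each symbol $x$ of $S[c]$:*

*(a) $h_x$ is zero on the coordinates sent by slot $\ell(x)$;*

*(b) $\varphi_x$ depends only on coordinates sent in $[\ell(x)+b,c+\tau]$, and $\varphi_x(h_x)=1$;*

*(c) $\varphi_x(h_y)=0$ whenever $y$ is handled after $x$ and $|\ell(y)-\ell(x)|<b$.*

**Theorem 1.** *Let $(f,p)$ be a plan with integer $p$ and $\sum_i f_{i,l}\le m_l$ for all $l$. Over every finite field, the construction gives a systematic linear code that meets both delay constraints and sends $K+P(t)$ symbols.*

*Suppose in addition that all $m_l=\infty$, that $p_l=0$ for $l<\tau$, and that each $p_{c+\tau}$ is a function of $k_0,\ldots,k_c$. Then the code is online.*

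*Proof.* By Lemma 2(a), the parity in $X[l]$ involves only symbols sent before slot $l$, so the encoder is causal. The lossless-delay constraint holds because $S[c]$ is sent uncoded in $[c,c+\tau_L]$.

Let $x$ be a symbol of $S[c]$, and suppose that all symbols handled before $x$ are known. If $X[\ell(x)]$ is received, so is $x$. Otherwise, every lost slot in $[c,c+\tau]$ is at distance less than $b$ from $\ell(x)$. By Lemma 2(b), the receiver can compute
$$
\varphi_x(\Pi)=x+\sum_{y\ne x}\varphi_x(h_y)\,y
$$
at slot $c+\tau$.

Consider a symbol $y$ handled after $x$, so that $\ell(y)\ge c$. If $\ell(y)\ge c+\tau$, its coefficient is zero by (a) and (b). If $\ell(y)<c+\tau$, then either $y$ is received or its coefficient is zero by (c). Hence $x$ is recovered.

For the last statement, stage $c$ uses only $k_0,\ldots,k_c$ and $p_0,\ldots,p_{c+\tau}$, so the sender can run it in slot $c$, making all choices by a fixed rule. If $x$ is received, the headers determine its position. If $x$ is lost, then $X[c+\tau]$ is received, and the headers determine all the coefficients needed above. ∎

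Conversely, every code gives a plan.

**Lemma 3.** *Take any code that meets both delay constraints. With logarithms to base $q$, define*
$$
f_{i,l}=I\big(S[i];X[l]\ \big|\ S[0:i-1],X[0:l-1]\big),\qquad
p_l=n_l-H\big(X[l]\ \big|\ X[0:l-1]\big).
$$
*Then $(f,p)$ is a plan, $M(l)=H(X[0:l])$, and*
$$
n_l=p_l+\sum_i f_{i,l}\qquad\text{for all }l. \tag{4}
$$
*If the code is linear, these quantities are integers.*

*Proof.* All the quantities are nonnegative. Causality gives $f_{i,l}=0$ for $l<i$. The lossless-delay constraint gives $f_{i,l}=0$ for $l>i+\tau_L$.

By the chain rule, $F_c(l)=I(S[0:c];X[0:l])$. The messages and the packets determine each other. This yields $\sum_l f_{i,l}=k_i$, the formula for $M$, and (4).

To prove (1), put
$$
Z=S[0:c],\quad U=X[0:e-b],\quad E=X[e-b+1:e],\quad W=X[e+1:c+\tau].
$$
Applying the worst-case-delay constraint to the loss of $E$ shows that $Z$ is a function of $(U,W)$. Therefore
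$$
\begin{aligned}
F_c(e)-F_c(e-b)&=I(Z;E\mid U)\le I(W;E\mid U)\\
&=H(W\mid U)-H(W\mid U,E)\\
&\le\sum_{l=e+1}^{c+\tau}n_l-\sum_{l=e+1}^{c+\tau}(n_l-p_l)=P(c+\tau)-P(e).
\end{aligned}
$$
For a linear code, every joint entropy is the rank of a matrix. ∎

**Theorem 2.** *Fix any $(\tau,b,\tau_L)$, message sizes $k$, and packet sizes $n$.*

1. *A code with these sizes exists over some finite field if and only if some plan satisfies (4).*
2. *For any given finite field, a linear code with these sizes exists if and only if some plan with integer $p$ satisfies (4). The code can then be taken to be systematic.*

*Proof.* Necessity is Lemma 3. For sufficiency in part 2, apply Theorem 1 with $m_l=n_l-p_l$. Since $\sum_l m_l=K$, every slot is filled exactly.

For part 1, the plans satisfying (4) form a nonempty rational polyhedron. It contains a rational point, say with common denominator $d$. Part 2 gives a binary code with sizes $(dk,dn)$. Grouping $d$ bits into one symbol gives a code over $\mathbb F_{2^d}$ with sizes $(k,n)$. ∎

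**Corollary 1.** *The value $N^*(k)$ is the minimum of $K+P(t)$ over the plans for which the right side of (4) is an integer for every $l$. The optimum $N^*_{\rm lin}(k)$ for linear codes is the same over every field, and is the minimum of $K+P(t)$ over plans with integer $p$.*

*If $P^*$ is the value of the linear program that minimizes the cost over all plans, then*
$$
K+P^*\le N^*(k)\le N^*_{\rm lin}(k)\le K+P^*+t+1 .
$$
*Moreover, $N^*(dk)=N^*_{\rm lin}(dk)=d(K+P^*)$ for some integer $d\ge1$.*

*Proof.* The two descriptions follow from Theorems 1 and 2. Rounding every $p_l$ up preserves (1), which gives the last inequality. For the final claim, clear the denominators of a rational optimal plan. ∎

**Remark 1.** In the toy example, every optimal code must interleave messages. A plan of cost $2$ has equality in (3). This forces $p_l=0$ for $l<5$ and equality in the first part of (2) for every $e$. Since $M$ is constant from slot $5$ onward, $p_l=0$ for $l>6$ as well.

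Slots $0,1,2$ therefore carry message amounts $p_5,2,2$. Their sum is at most $k_0+k_1=5$, so $p_5\le1$. Now (1) with $c=0$ forces $f_{0,0}=f_{0,1}=f_{0,2}=1$, and hence $f_{1,1}=1$. Thus $S[1]$ starts in slot $1$, although $S[0]$ finishes only in slot $2$.

## IV. Online Code Constructions with Near-Optimal Rate

By Theorem 1, an online code only needs a rule that chooses $p_{c+\tau}$ in slot $c$. We budget as if each message were spread evenly over $A$ slots, spaced $b$ apart. Parity is shared between messages and postponed greedily, as in [4].

Set $P(l)=0$ for $l<\tau$. For $0\le c\le t-\tau$, set
$$
P(c+\tau)=\max\left\{P(c+\tau-1),\ \max_{\max(0,\,c-B+1)\le a\le c}\left(P(a+B-1)+\left\lceil\frac{k[a:c]}{A}\right\rceil\right)\right\}. \tag{5}
$$
The recursion is well defined because $B\le\tau$.

Put $f_{i,i+jb}=k_i/A$ for $0\le j<A$. The left side of (1) is then $k[e-B+1:c]/A$, with an empty sum read as zero. So (5) makes $(f,p)$ a plan, and Theorem 1 turns it into a systematic online code over any field.

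**Theorem 3.** *For all parameters and every $k$, this code sends*
$$
N\le(1+\Gamma)N^*(k)+\nu
$$
*symbols, where $\nu$ is the number of nonempty messages. The term $\nu$ can be omitted if $k$ is padded, so $\rho\le1+\Gamma\le4/3$. If $\tau_L=0$, then $N=N^*(k)$.*

*Proof sketch.* The full proof is in Appendix C. Unwinding (5) charges all parity to separated groups of messages, at one parity symbol per $A$ message symbols. Comparison with (3) gives the factor $1+\Delta$. When $\tau\ge2B$, we show that one unit of parity in an arbitrary plan protects at most $2A+1$ units of these groups, and at most $2$ if $A=1$. This gives the other two terms of $\Gamma$. ∎

In particular, the optimal rates in Regimes 1 and 2 are attained by one binary construction.

## V. Infeasibility of a Substantially Smaller Gap

**Theorem 4.** *For all parameters with $\tau_L\ge1$,*
$$
\rho-1\ge\Gamma/5 .
$$
*If $\tau_L\ge b$ and $\gamma=\lceil\delta/b\rceil/A$, then also*
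$$
\rho-1\ge\frac{1-\gamma}{1+\gamma^2}\,\Delta. \tag{6}
$$

*Proof sketch.* Following [4], we use two size sequences with a common prefix. An online code sends the same amount of information during that prefix on both. A good rate on the first sequence forces this amount to be small, and a good rate on the second forces it to be large. Appendix D proves the case $\tau_L\ge b$, adapting sequences from [4]. Appendix E proves the case $1\le\tau_L<b$ with a different pair. ∎

**Remark 2.** If $\tau_L/\tau\to1$, then eventually $b\le\tau-\tau_L\le\tau_L$. Also $\gamma\le(\delta+b)/B\le2(\tau-\tau_L)/\tau_L\to0$. Hence (6) and Theorem 3 give $\rho-1=(1-o(1))\Delta$.

**Remark 3.** The proof needs only messages of size at most $\max\{3,A(\tau_L+1)\}$. It also applies to every positive integer multiple of the two sequences, so the gap is not an effect of rounding.

## VI. Conclusion

The inequalities (1) describe offline streaming codes for variable-size messages completely, and binary systematic codes are as good as linear codes over any field. The same description gives an online code whose worst-case overhead is within a factor of five of optimal for all parameters.

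The exact value of $\rho$ outside Regimes 1 and 2 remains open. Our online codes fix $p_{c+\tau}$ in slot $c$, whereas a general online code may wait. It would be useful to know whether waiting can improve the worst-case ratio.

## Appendix

### A. Proof of Lemma 1

We first record how $w$ changes. An interval created in stage $c$ ends by $c+\tau_L+b-1\le c+\tau-1$, so $w(c+\tau)=0$ throughout stage $c$. Placing $x$ lowers $w$ by one on $J(x)$, where it was positive. Passing from stage $c-1$ to stage $c$ adds the same amount $p_{c+\tau}$ at every point of $[c,c+\tau-1]$. In particular, $w$ is always nonnegative.

Suppose that the stages before $c$ succeed, and run stage $c$ until it finishes or fails. Let $G_c(l)$ count the symbols then placed in slots at most $l$, with $G_{-1}=0$. We prove
$$
G_c(l)\ge F_c(l)\qquad\text{for }l\le c+\tau_L \tag{7}
$$
by induction on $c$ and then on $l$. Taking $l=c+\tau_L$ shows that stage $c$ succeeds, after which (7) holds for all $l$.

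For $l<c$, we have $G_c(l)=G_{c-1}(l)\ge F_{c-1}(l)=F_c(l)$. For $l\in[c,c+\tau_L]$, there are three cases.

**Case 1: all of $S[c]$ is placed by slot $l$.** Then $G_c(l)=G_{c-1}(l)+k_c\ge F_c(l)$.

**Case 2: slot $l$ holds $m_l$ symbols.** Then $G_c(l)=G_c(l-1)+m_l\ge F_c(l)$.

**Case 3: neither holds.** Slot $l$ has never been full, yet it was inadmissible for some symbol of $S[c]$. At that moment $w$ had a zero in $[l,l+b-1]$, and this zero persists to the end of the stage. Let $e$ be the first zero in $[l,l+b-1]$ at the end of the stage.

We claim that no placed symbol $z$ has $l<\alpha(z)\le e$. Otherwise, take the last such $z$ and put $u=\alpha(z)-1$, so that $c\le l\le u<e$. Minimality of $\alpha(z)$ gives $w(u)=0$ when $z$ is placed. Also $e\le l+b-1<\beta(z)$, so $w(e)$ is defined at that time. Just after $z$ is placed, we thus have $w(u)\le w(e)$.

Every later interval containing $e$ starts by $l$, by the choice of $z$, and so also contains $u$. Changes of stage affect $w(u)$ and $w(e)$ equally. Hence $w(u)\le w(e)=0$ at the end of stage $c$. This contradicts the choice of $e$ and proves the claim.

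Now let $x$ be a placed symbol with $e\in J(x)$. By the claim, $\alpha(x)\le l$. If $\ell(x)>l$, then $[l,l+b-1]\subseteq J(x)$, and $l$ would have been an earlier admissible slot for $x$. Therefore $e-b<\ell(x)\le l$. Since $w(e)=0$,
$$
P(c+\tau)-P(e)=\#\{x:e\in J(x)\}\le G_c(l)-G_c(e-b).
$$
As $e-b<l$, the inductive hypothesis and (1) give
$$
G_c(l)\ge F_c(e-b)+P(c+\tau)-P(e)\ge F_c(e)\ge F_c(l).\qquad∎
$$

### B. Proof of Lemma 2

If $e\in J(x)$, then $\varphi_x$ vanishes on $D_e$. Hence $D_e\subseteq V_e$ at all times. Define
$$
r(e,e')=\dim V_e-\dim(V_e\cap D_{e'}).
$$
We show that throughout stage $c$, for $c\le e\le e'\le c+\tau$,
$$
V_e\subseteq V_{e'}\qquad\text{and}\qquad r(e,e')=\min_{u\in[e,e']}w(u). \tag{8}
$$

*Start of a stage.* At the start of stage $0$, every $V_e$ equals $D_\tau$, and both sides of the equality are $P(\tau)-P(e')$.

On passing to stage $c$, every $V_e$ with $e<c+\tau$ gains the $p_{c+\tau}$ new unit vectors, because the earlier functionals ignore those coordinates. For $e'<c+\tau$, both sides of the equality grow by $p_{c+\tau}$. For $e'=c+\tau$, both are zero. The inclusions persist, and $V_{c+\tau}=D_{c+\tau}$.

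*Handling a symbol.* Assume (8), and let $x$ have $J(x)=[\alpha,\beta]$. Then $r(\alpha,\beta)\ge1$, so some basis vector lies in $V_\alpha\setminus D_\beta$. It lies in $V_e$ for every $e\in[\alpha,\beta]$. Hence $h_x$ exists, and replacing each such $V_e$ by $V_e\cap\ker\varphi_x$ lowers its dimension by exactly one. The other spaces do not change.

The only inclusion that could fail is $V_{\alpha-1}\subseteq V_\alpha$, when $\alpha>c$. In that case $w(\alpha-1)=0$. Then (8) gives $V_{\alpha-1}=D_{\alpha-1}\subseteq\ker\varphi_x$, so the inclusion persists.

For the equality in (8), we distinguish the possible positions of $e$ and $e'$.

- If $e>\beta$ or $e'<\alpha$, neither side changes.
- If $e<\alpha\le e'$, then $r(e,e')$ does not change. The minimum stays zero because $w(\alpha-1)=0$.
- If $\alpha\le e\le e'\le\beta$, then $\varphi_x$ vanishes on $V_e\cap D_{e'}$. Both sides drop by one.
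- Suppose $\alpha\le e\le\beta<e'$. Then $r(e,e')$ drops by one if $\varphi_x$ vanishes on $V_e\cap D_{e'}$, and is unchanged otherwise. This intersection is spanned by basis vectors, so $\varphi_x$ vanishes on it exactly when it lies in $D_\beta$. That is equivalent to $r(e,e')=r(e,\beta)$. By (8), it holds exactly when the minimum of $w$ on $[e,e']$ is attained in $[e,\beta]$. This is also exactly when that minimum drops by one.

Thus (8) is preserved.

Property (a) holds by construction. The functional $\varphi_x$ vanishes on $D_{\beta(x)}$, and $h_x$ differs from its basis vector by an element of $D_{\ell(x)}\subseteq D_{\beta(x)}$. This gives (b).

For (c), let $e=\max\{\ell(x),\ell(y)\}$, which lies in both $J(x)$ and $J(y)$. When $h_y$ is chosen, $D_{\ell(y)}\subseteq V_{\ell(y)}$, and so
$$
h_y\in V_{\ell(y)}\subseteq V_e\subseteq\ker\varphi_x.\qquad∎
$$

### C. Proof of Theorem 3

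Start with $T=t$. If $P(T)>0$, let $c+\tau$ be the first index at which $P$ takes the value $P(T)$. The inner maximum in (5) then equals $P(T)$, and is attained at some $a$ with $k[a:c]>0$. Record $[a,c]$ and repeat with $T=a+B-1$.

Listed from left to right, the recorded intervals $[a_j,c_j]$ satisfy
$$
c_j-a_j<B,\qquad a_{j+1}\ge c_j+\tau-B+1,\qquad
P(t)=\sum_j\left\lceil\frac{k[a_j:c_j]}A\right\rceil. \tag{9}
$$
They are disjoint, so there are at most $\nu$ of them, and $K'=\sum_j k[a_j:c_j]$ is at most $K$. Hence $N\le K+K'/A+\nu$, and $N=K+K'/A$ when $k$ is padded. By Corollary 1, it suffices to prove
$$
K+K'/A\le(1+\Gamma)(K+P^*).
$$

We may assume $K>0$. By (3),
$$
\frac{K+K'/A}{K+P^*}\le\frac{1+1/A}{1+b/\tau}=1+\Delta .
$$
If $\tau<2B$, then $\Delta<1/(2A+1)$, so $\Gamma=\Delta$ and the bound is proved.

For the remaining claims, take a plan $(f^*,p^*)$ of cost $P^*$. It sends the messages of $[a_j,c_j]$ within the slots $[a_j,c_j+\tau_L]$. Cover these slots by as few consecutive windows of length $b$ as possible, with ends $e=a_j+ub-1$ for $u=1,2,\ldots$. There are at most $2A$ windows, and each has $e\le c_j+\tau_L+b-1<c_j+\tau$.

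Apply (1) to each window with $c=\min\{c_j,e\}$, and sum over all windows and all $j$. The left sides add up to at least $K'$. A term $p^*_{s+\tau}$ appears on the right side for a window of interval $j$ exactly when
$$
s\le c_j\qquad\text{and}\qquad s\le e<s+\tau. \tag{10}
$$

**Case $\tau_L=0$.** Here $A=1$ and $B=b$, and each interval has one window. Its right side is the parity in the slots $(a_j+b-1,\,c_j+\tau]$. These ranges are disjoint by (9). Hence $K'\le P^*$, and $N=K+K'=N^*(k)$.

**Case $\tau\ge2B$.** Fix $s$ for which (10) holds for some window. Let $j$ be the first index with $c_j\ge s$, and put $y=c_j-s$. We count the windows satisfying (10).

- Interval $j$ contributes at most $\min\{2A,\ 1+\lfloor(y+\tau_L+b-1)/b\rfloor\}$ windows.
- By (9), window $u$ of interval $j+1$ has $e\ge c_j+\tau-B+ub$. It contributes only if $ub\le B-1-y$, which is impossible when $A=1$.
- Later intervals contribute nothing, since $a_{j+2}\ge c_j+2(\tau-B+1)>s+\tau$.

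If interval $j+1$ contributes nothing, the total is at most $2A$. Otherwise it is at most
$$
1+\left\lfloor\frac{\tau_L+B+b-2}{b}\right\rfloor\le2A+1 .
$$
Thus $K'\le\mu P^*$, where $\mu=2$ for $A=1$ and $\mu=2A+1$ for $A\ge2$. Since $K'\le K$ and $\mu>A$,
$$
\frac{K+K'/A}{K+P^*}\le\frac{K+K'/A}{K+K'/\mu}\le\frac{1+1/A}{1+1/\mu}
=1+\min\left\{\frac13,\frac1{2A}\right\}.\qquad∎
$$

### D. Proof of Theorem 4, case $\tau_L\ge b$

Here $A\ge2$. We may assume $\delta\ge1$, since otherwise $\Gamma=\Delta=0$. Consider an online code with $N\le(1+\varepsilon)N^*$ on all padded sequences.

Fix an integer $\theta\in[1,\delta]$ and a positive multiple $d$ of $A$. Put
$$
g=\lceil\theta/b\rceil,\qquad \sigma=B+\theta\le\tau,\qquad u=\sigma-1-\tau_L\ge\theta .
$$
Consider the following two size sequences, extended by zeros to a common length.

1. $k_i=d$ for $0\le i<\theta$, so $K=\theta d$.
2. $k_i=d$ for $0\le i<u$ and $k_u=(\tau_L+1)d$, so $K=\sigma d$.

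**Offline schemes.** On sequence 1, (9) shows that $N^*\le\theta d(1+1/A)$.

On sequence 2, send $d$ message symbols in each slot of $[0,\sigma-1]$, in order, and put $p_l=d$ for $l\in[\sigma,\sigma+b-1]$. To check (1), let $c'=c$ if $c<u$, and $c'=\sigma-1$ otherwise. The left side of (1) is at most
$$
d\max\{0,\ \min(b,\ c'+1,\ c'+b-e)\}.
$$
The right side equals
$$
d\max\{0,\ \min(c+\tau,\ \sigma+b-1)-\max(e,\ \sigma-1)\}.
$$
If $c+\tau\ge\sigma+b-1$, the difference in the last display is either $b$ or $\sigma+b-1-e\ge c'+b-e$. Otherwise $c<u$, because $u+\tau\ge\sigma+b-1$. The difference is then either $c+\tau-e\ge c'+b-e$ or $c+\tau-\sigma+1\ge c'+1$. So this is a plan, and Theorem 1 gives $N^*\le(\sigma+b)d$.

**Proof of the converse result.** Apply Lemma 3 to the online code on both sequences, and let $P_1,P_2$ be the costs of the resulting plans. The sequences agree before slot $\theta$. Therefore $Q=M(\theta-1)=H(X[0:\theta-1])$ is the same for both.

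On sequence 1, the slots $[0,\theta-1]$ are covered by $g$ windows of length $b$. By (2),
$$
Q\le gP_1\le\frac{g\theta d}{A}\big(1+\varepsilon(A+1)\big).
$$
On sequence 2, $M(\sigma-1)=\sigma d$, and the slots $[\theta,\sigma-1]$ form $A$ windows. By (2),
$$
bd+\frac{\theta d-Q}{A}=\frac{\sigma d-Q}{A}\le P_2\le bd+\varepsilon(\sigma+b)d .
$$
Eliminating $Q$ gives
$$
\varepsilon\ge\frac{\Delta_\theta(A-g)}{A+\Delta_\theta\,g(A+1)},
\qquad\text{where}\quad
\Delta_\theta=\frac{\theta}{A(B+b+\theta)}\le\frac{g}{A(A+1+g)}. \tag{11}
$$

Take $\theta=\delta$. Then $\Delta_\theta=\Delta$ and $\Delta_\theta\,g(A+1)\le g^2/A$, so (11) gives (6) when $\gamma<1$. When $\gamma\ge1$, (6) is trivial.

If $\delta\le\lfloor A/2\rfloor b$, then $\gamma\le1/2$, and (6) gives $\varepsilon\ge2\Delta/5\ge\Gamma/5$.

Otherwise take $\theta=gb$ with $g=\lfloor A/2\rfloor$. Then (11) gives
$$
\varepsilon\ge\frac{g(A-g)}{A^2(A+1+g)+g^2(A+1)}\ge\frac1{10A}\ge\frac\Gamma5 .
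$$
The middle inequality reduces to $6g^3\ge5g^2$ when $A=2g$, and to $6g^3+8g^2\ge g+2$ when $A=2g+1$. Both hold for $g\ge1$. ∎

### E. Proof of Theorem 4, case $1\le\tau_L<b$

Here $A=1$ and $\delta=\tau-b\ge\tau_L$. Put
$$
r=\lceil b/\delta\rceil,\qquad o_j=\min\{j\delta,\ b-\tau_L\}\quad(0\le j<r).
$$
For $a\in[b-\tau_L,b]$, let $k^{(a)}$ be the size sequence with one symbol arriving at each $o_j$ and one extra symbol arriving at $a$. Coinciding arrivals are added. Consider the following two sequences, extended by zeros to a common length.

1. $k^{(b-1)}$, for which $K=r+1$.
2. The sum of $k^{(b)}$ and a copy of $k^{(b-\tau_L)}$ delayed by $b-1$ slots, for which $K=2r+2$.

They agree through slot $b-1$: in that range, both have one symbol at each $o_j$ and one more at $b-1$.

**Offline schemes.** We show that $k^{(a)}$ has a plan of cost $r$. Send symbol $j$ in slot $o_j$ and the extra symbol in slot $b$. Send one parity symbol in each slot $o_j+\tau$.

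To check (1), match each symbol $j$ counted on the left with the parity at $o_j+\tau$. Suppose the extra symbol is also counted, so that $c\ge a$ and $b\le e\le2b-1$. The intervals $[o_j+b,\,o_j+\tau-1]$ cover $[b,2b-1]$, because $o_0=0$, $o_{j+1}-o_j\le\delta$ and $o_{r-1}+\delta\ge b$.

Choose $j$ whose interval contains $e$. Symbol $j$ is not lost, so its parity is unmatched. That parity lies in $(e,c+\tau]$, because $o_j\le a\le c$. Match it with the extra symbol.

Plans can be delayed and added. Theorem 1 therefore gives $N^*\le2r+1$ on sequence 1 and $N^*\le4r+2$ on sequence 2.

**Proof of the converse result.** Define $\varepsilon$, $P_1$ and $P_2$ as in Appendix D, and let $Q=M(b-1)$, which is common to the two sequences. On sequence 1, (2) gives
$$
Q\le P_1\le r+\varepsilon(2r+1). \tag{12}
$$

On sequence 2, all messages arrive by slot $2b-1-\tau_L$, so $M(2b-1)=2r+2$. By (2),
$$
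2r+2-Q\le P_2-P(2b-1).
$$

We also have $P(2b-1)\ge r-1$. This is trivial for $r=1$. For $r\ge2$, put $c=(r-2)\delta\le b-1-\delta$. At least $r-1$ symbols arrive by slot $c$, and they are sent by slot $c+\tau_L\le b-1$. Inequality (1) with $e=b-1$ then gives $r-1\le P(c+\tau)\le P(2b-1)$.

Consequently,
$$
3r+1-Q\le P_2\le2r+\varepsilon(4r+2). \tag{13}
$$
Adding (12) and (13) gives
$$
\varepsilon\ge\frac1{3(2r+1)} .
$$
If $r=1$, this is $1/9\ge\Gamma/3$. If $r\ge2$, then $1/\Delta=2b/\delta+1>2r-1$ and $3(2r+1)\le5(2r-1)$. Hence $\varepsilon\ge\Delta/5\ge\Gamma/5$. ∎
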